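\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\GB}{\mathcal K_{\mathrm{GB}}}
\newcommand{\GC}{\mathcal K_{\mathrm{GC}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\operatorname{\overline{conv}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oY}{\operatorname{Y}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Hadwiger's Theorem in Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\sigma$-continuous, rigid motion invariant valuations on the Gaussian continuous convex bodies of a Hilbert space are shown to be exactly the series $\sum c_kV_k$ of intrinsic volumes for which $\sum c_kt^k/k!$ has a positive radius of convergence. The domain cannot be enlarged. It is also shown that McMullen's homogeneous decomposition fails in every infinite-dimensional Banach space.
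\bigskip

\noindent 2020 AMS subject classification: 52B45 (46B20, 52A07, 52A39, 60G15).
\end{abstract}

\section{Introduction and Statement of the Main Result}

A \emph{convex body} in a real Banach space $X$ is a non-empty compact convex set. We write $\K(X)$ for the set of convex bodies, equipped with the Hausdorff metric $d_H$, and put $\K^n=\K(\R^n)$. A real function $\oZ$ on a class $\cS\subseteq\K(X)$ is a \emph{valuation} if
$$\oZ(K\cup L)+\oZ(K\cap L)=\oZ(K)+\oZ(L)$$
whenever the four sets belong to $\cS$. The basic examples on $\K^n$ are the intrinsic volumes $V_0=1,V_1,\ldots,V_n$. The classical theory rests on the following two results (see \cite{klain_rota} and \cite[Chapter 6]{schneider}).

\begin{theorem}[Hadwiger \cite{hadwiger}]
\label{thm:hadwiger}
The continuous valuations on $\K^n$ that are invariant under translations and under $\operatorname{SO}(n)$ are the linear combinations of $V_0,\ldots,V_n$.
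\end{theorem}

\begin{theorem}[McMullen \cite{mcmullen77}]
\label{thm:mcmullen}
Every continuous, translation invariant valuation $\oZ$ on $\K^n$ is a sum of valuations that are homogeneous of degrees $0,\ldots,n$. In particular, $\oZ(tK)$ is a polynomial in $t\geq0$.
\end{theorem}

For recent versions of Hadwiger's theorem on polytopes and on the sphere, see \cite{knoerr,wang_wu}.

Let $H$ be a real, separable, infinite-dimensional Hilbert space. Intrinsic volumes do not depend on the dimension of the surrounding space. Sudakov \cite{sudakov} and Chevet \cite{chevet} used this to extend them to $\K(H)$ by
$$V_k(K)=\sup\{V_k(L)\,:\,L\subseteq K\text{ is a polytope}\}\in[0,\infty].$$
These functionals connect convex geometry with Gaussian processes, see for example \cite{tsirelson,vitale,gao_vitale,kabluchko_zaporozhets}. Two classes of convex bodies, going back to Dudley \cite{dudley}, play a central role. A convex body $K$ is \emph{Gaussian bounded} if $V_1(K)<\infty$. It is \emph{Gaussian continuous} if
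$$\inf\{V_1(K|E^\perp)\,:\,E\subset H\text{ is a finite-dimensional subspace}\}=0,$$
where $K|E^\perp$ is the orthogonal projection of $K$. We denote these classes by $\GB$ and $\GC$. They consist of the convex bodies on which the isonormal Gaussian process has a bounded or a continuous version, respectively \cite{dudley,feldman,chevet}, although we will only use the geometric definitions.

The intrinsic volumes $V_k$ with $k\geq1$ are not continuous for $d_H$, even on the polytopes in $H$. Indeed, an $n$-dimensional cube with side length $1/n$ has diameter $n^{-1/2}$ and $V_1=1$. Vitale \cite{vitale} showed that they are continuous on $\GB$ for the metric
$$\rho(K,L)=2V_1(\conv(K\cup L))-V_1(K)-V_1(L).$$
To the best of our knowledge, however, no counterpart of Theorem~\ref{thm:hadwiger} in $H$ has been known. On finite-dimensional bodies, that theorem gives a formal series $\sum c_kV_k$. It does not say which series occur, nor whether a valuation is determined by its series.

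We answer both questions under a weak and classical regularity assumption (see \cite{groemer,ilienko} and \cite[Section 6.2]{schneider}). A function $\oZ$ on $\cS$ is \emph{$\sigma$-continuous} if $\oZ(K_i)\to\oZ(K)$ whenever $K_i\downarrow K$ in $\cS$, that is, whenever the bodies $K_i$ decrease and have intersection $K$. It is \emph{rigid motion invariant} if $\oZ(UK+x)=\oZ(K)$ for every $K\in\cS$, every orthogonal operator $U$ on $H$ and every $x\in H$.

\begin{theorem*}
For a map $\oZ:\GC\to\R$, the following statements are equivalent.
\begin{itemize}
\item[(i)] $\oZ$ is a $\sigma$-continuous and rigid motion invariant valuation.
\item[(ii)] $\oZ$ is a $\rho$-continuous and rigid motion invariant valuation.
\item[(iii)] There are $c_0,c_1,\ldots\in\R$ and $R>0$, with $|c_k|\leq R^k\,k!$ for all $k\geq1$, such that
\begin{equation}
\label{eq:main}
\oZ(K)=\sum_{k=0}^\infty c_kV_k(K)
\end{equation}
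for every $K\in\GC$.
\end{itemize}
For all such coefficients the series converges absolutely on $\GC$, and the coefficients are determined by $\oZ$.
\end{theorem*}

Thus the valuations in question correspond bijectively to the germs at $0$ of real analytic functions, by means of $f_{\oZ}(t)=\sum_k c_kt^k/k!$.

\begin{remark}
The valuation (\ref{eq:main}) is increasing if and only if $c_k\geq0$ for $k\geq1$, as one sees on large $k$-dimensional cubes. In $\R^n$, monotonicity may replace continuity in Theorem~\ref{thm:hadwiger}. This is no longer true in $H$, see Lemma~\ref{le:dimension}.
\end{remark}

The class $\GC$ is forced by the problem: a non-constant valuation of the form (\ref{eq:main}) cannot be extended to the convex subsets of any further body.

\begin{theorem}
\label{thm:domain}
\begin{itemize}
\item[(a)] Let $\oZ$ be a non-constant valuation as in (iii), and let $M\in\K(H)\setminus\GC$. No $\sigma$-continuous function on $\{K\in\K(H):K\subseteq M\}$ agrees with $\oZ$ on all polytopes in $M$.
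\item[(b)] Every $\sigma$-continuous and rigid motion invariant valuation on $\GB$ or on $\K(H)$ is constant.
\end{itemize}
\end{theorem}

In particular, on $(\K(H),d_H)$ Hadwiger's theorem retains only the Euler characteristic. Theorem~\ref{thm:mcmullen} breaks down completely for this metric.

\begin{theorem}
\label{thm:no_decomposition}
In every infinite-dimensional Banach space $X$ there is a convex body $K$ with the following property. For every continuous $f:[0,1]\to\R$ there is a continuous, translation invariant valuation $\oZ$ on $\K(X)$ such that $\oZ(tK)=f(t)$ for all $t\in[0,1]$.
\end{theorem}

If $f$ is not analytic, then $\oZ$ is not even a pointwise convergent series of homogeneous valuations of degrees $0,1,2,\ldots$. We prove Theorem~\ref{thm:no_decomposition} in Section~\ref{subse:further} and the other two results in Section~\ref{se:classification}. The $\rho$-continuous valuations on the larger class $\GB$ are not classified here.

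\section{Valuations on Finite-Dimensional Convex Bodies}
\label{se:finite}

Our general reference is \cite{schneider}. Let $B^n$ be the Euclidean unit ball of $\R^n$, let $\kappa_n$ be its volume, and let $h(K,\cdot)$ be the support function of $K\in\K^n$. The functional $V_k$ is increasing and homogeneous of degree $k$. The functional $V_1$ is Minkowski additive and satisfies $\diam K\leq V_1(K)$. For every subspace $E$,
\begin{equation}
\label{eq:projection}
V_k(K|E)\leq V_k(K),
\end{equation}
since Steiner symmetrization does not increase $V_k$ and a Steiner symmetral contains the projection onto its hyperplane of symmetry. If $K$ and $L$ lie in orthogonal subspaces, then
\begin{equation}
\label{eq:product}
V_k(K+L)=\sum_{j=0}^kV_j(K)V_{k-j}(L).
\end{equation}
Chevet \cite{chevet} and McMullen \cite{mcmullen91} proved that
\begin{equation}
\label{eq:chevet}
V_k(K)\leq\frac{V_1(K)^k}{k!}.
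\end{equation}

Let $g$ be a standard Gaussian vector in $\R^n$ and let $\Gamma$ be a $k\times n$ matrix with independent standard Gaussian entries. The formulas of Sudakov \cite{sudakov} and Tsirelson \cite{tsirelson} state that
\begin{equation}
\label{eq:gauss}
V_1(K)=\sqrt{2\pi}\;\E\,h(K,g),\qquad
V_k(K)=\frac{(2\pi)^{k/2}}{k!\,\kappa_k}\;\E\,V_k(\Gamma K).
\end{equation}
If $K\subseteq rB^n$, then $h(K,\cdot)$ is $r$-Lipschitz, and the Gaussian Poincar\'e inequality (see \cite{ledoux}) gives
\begin{equation}
\label{eq:poincare}
\operatorname{Var}h(K,g)\leq r^2.
\end{equation}

The next lemma is a form of the Dvoretzky--Milman phenomenon \cite{dvoretzky,milman}: Gaussian images of a body of small diameter are almost round. Compare also \cite{vitale}.

\begin{lemma}
\label{le:small}
For $k\geq0$ and $a,\eta>0$ there is $r>0$ such that, for all $n$,
$$|k!\,V_k(L)-V_1(L)^k|\leq\eta$$
whenever $L\in\K^n$ satisfies $\diam L\leq r$ and $V_1(L)\leq a$.
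\end{lemma}
\begin{proof}
Let $k\geq1$ and suppose that the claim fails. By (\ref{eq:chevet}), there are $L_i\in\K^{n_i}$ with $0\in L_i$, $\diam L_i\to0$ and $V_1(L_i)\to t$ such that $k!\,V_k(L_i)<V_1(L_i)^k-\eta$. Let $\Gamma_i$ be Gaussian $k\times n_i$ matrices on a common probability space. For $u\in\R^k$, formulas (\ref{eq:gauss}) and (\ref{eq:poincare}) show that
$$h(\Gamma_iL_i,u)=h(L_i,\Gamma_i^{\top}u)\longrightarrow\frac{t\,|u|}{\sqrt{2\pi}}$$
in $L^2$. Along a subsequence, this convergence holds almost surely for all $u\in\mathbb Q^k$. Support functions that converge on a dense set converge locally uniformly. Hence $\Gamma_iL_i\to(t/\sqrt{2\pi})B^k$ almost surely. Now Fatou's lemma and (\ref{eq:gauss}) yield $\liminf_i k!\,V_k(L_i)\geq t^k$ along the subsequence, a contradiction.
\end{proof}

We also need the form of polynomiality that holds without any continuity, see \cite[Section 6.3]{schneider}.

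\begin{theorem}[McMullen \cite{mcmullen77}]
\label{thm:polynomial}
If $\oZ$ is a translation invariant valuation on the polytopes in $\R^n$ and $L,C$ are polytopes, then $\oZ(L+sC)$ is a polynomial of degree at most $n$ in rational $s\geq0$.
\end{theorem}

Finally, let $q$ be a continuous linear map and let $K,L$ be convex bodies with convex union. Every segment from $K$ to $L$ meets $K\cap L$, so
\begin{equation}
\label{eq:linear}
q(K\cup L)=qK\cup qL,\qquad q(K\cap L)=qK\cap qL.
\end{equation}
This holds in every Banach space.

\section{Convex Bodies in Hilbert Space}
\label{se:hilbert}

Fix an orthonormal basis $e_1,e_2,\ldots$ of $H$ and let $B$ be the closed unit ball. Let $H_n$ be the span of $e_1,\ldots,e_n$, and let $P_n$ and $Q_n$ be the orthogonal projections onto $H_n$ and $H_n^\perp$. Then $Q_n\to0$ uniformly on compact sets, and
\begin{equation}
\label{eq:sandwich}
K\subseteq P_nK+Q_nK\subseteq K+Q_n(K-K)
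\end{equation}
for every $K\in\K(H)$. We put $C_0=\{0\}$ and $C_j=[0,e_1]+\cdots+[0,e_j]$. By (\ref{eq:product}),
\begin{equation}
\label{eq:cube}
V_k(aC_j)=\binom jk a^k\qquad(a>0).
\end{equation}

Every polytope in $K|E$ is the projection of a polytope in $K$. Hence (\ref{eq:projection}) remains true for $K\in\K(H)$ and closed subspaces $E$. The following fact is standard.

\begin{lemma}
\label{le:exhaust}
For every $K\in\K(H)$, the sequence $V_k(P_nK)$ increases to $V_k(K)$.
\end{lemma}
\begin{proof}
By (\ref{eq:projection}), the sequence increases and is bounded by $V_k(K)$. Let $L\subseteq K$ be a polytope with $N$ vertices. Then $P_nL\to L$, and for each $n$ both polytopes lie in a subspace of dimension $2N$. Since $V_k$ is uniformly continuous on bounded subsets of $\K^{2N}$, we obtain $\lim_nV_k(P_nK)\geq\lim_nV_k(P_nL)=V_k(L)$.
\end{proof}

Consequently, $V_1$ is Minkowski additive on $\K(H)$ and (\ref{eq:chevet}) holds there. Formula (\ref{eq:product}) holds for Gaussian bounded bodies $K\subset H_n$ and $L\subset H_n^\perp$. By (\ref{eq:linear}), each $V_k$ is a valuation on $\GB$.

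If $E$ is finite-dimensional, then $K\subseteq K|E+K|E^\perp$ and $V_1(Q_n(K|E))\to0$. Therefore
$$K\in\GC\quad\Longleftrightarrow\quad V_1(Q_nK)\to0.$$
In particular $\GC\subseteq\GB$, by (\ref{eq:sandwich}). Each of the classes $\GC$, $\GB$ and $\K(H)$ is closed under rigid motions, Minkowski sums, convex hulls of finite unions, the maps $P_n$ and $Q_n$, and passage to smaller convex bodies.

\begin{lemma}
\label{le:union}
Let $A_i\subseteq r_iB$ be finitely or countably many convex bodies, where $\sum_ir_i<\infty$. Then $A=\cconv\bigcup_iA_i$ is a convex body and
$$V_1(A)\leq\sup\nolimits_iV_1(A_i)+\sqrt{2\pi}\,\sum\nolimits_ir_i.$$
\end{lemma}
\begin{proof}
The set $\{0\}\cup\bigcup_iA_i$ is compact, and hence so is $A$. Put $h_i=h(P_nA_i,g)$, where $g$ is standard Gaussian in $H_n$. Then
$$h(P_nA,g)=\sup\nolimits_ih_i\leq\sup\nolimits_i\E h_i+\sum\nolimits_i|h_i-\E h_i|.$$
Take expectations, use (\ref{eq:gauss}) and (\ref{eq:poincare}), and let $n\to\infty$.
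\end{proof}

For example, the cubes $4^{-i}C_{4^i}$ lie in $2^{-i}B$ and have $V_1=1$. Moreover, $V_1(Q_n(4^{-i}C_{4^i}))\to1$ as $i\to\infty$ for each $n$. Thus
\begin{equation}
\label{eq:example}
\cconv\bigcup_{i\geq1}4^{-i}C_{4^i}\in\GB\setminus\GC.
\end{equation}

We say that $K_i\in\GC$ converges \emph{tightly} to $K\in\GC$ if
$$d_H(K_i,K)\to0\qquad\text{and}\qquad\lim_{n\to\infty}\limsup_{i\to\infty}V_1(Q_nK_i)=0.$$
Every $d_H$-convergent sequence inside a fixed Gaussian continuous body converges tightly. This applies in particular to decreasing sequences in $\GC$.

\begin{lemma}
\label{le:rho}
If $K_i,K\in\GC$ and $\rho(K_i,K)\to0$, then $K_i$ converges tightly to $K$.
\end{lemma}
\begin{proof}
Let $A\subseteq L$ be convex bodies with $V_1(L)\leq a$. We claim that
\begin{align}
V_1(L)-V_1(A)&\geq\E\big(\gamma\,d_H(A,L)-2a\big)_+,\label{eq:rho1}\\
V_1(L)-V_1(A)&\geq\E\big(V_1(Q_nL)-V_1(Q_nA)-6a|g_n|\big)_+,\label{eq:rho2}
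\end{align}
where $\gamma$ and $g_n$ are standard Gaussian in $\R$ and $H_n$. We may assume that $0\in A$, so that $L\subseteq aB$. By Lemma~\ref{le:exhaust}, we may also assume that $L\subset H_N$ with $N\geq n$. Let $g$ be standard Gaussian in $H_N$ and put $\Delta=h(L,\cdot)-h(A,\cdot)\geq0$. The left-hand sides equal $\sqrt{2\pi}\,\E\Delta(g)$.

Choose a unit vector $u$ with $\Delta(u)=d_H(A,L)$ and write $g=\gamma u+g'$ with $g'\perp u$. For $\gamma\geq0$, sublinearity gives
$$\Delta(g)\geq\gamma\,d_H(A,L)-h(L,g')-h(L,-g').$$
Averaging over $g'$ and using $\Delta\geq0$, we get $\E(\Delta(g)\mid\gamma)\geq(\gamma\,d_H(A,L)-2a)_+$. This proves (\ref{eq:rho1}). Similarly, $\Delta(g)\geq\Delta(Q_ng)-2a|P_ng|$. Averaging over $Q_ng$ proves (\ref{eq:rho2}), since $2\sqrt{2\pi}<6$.

Now put $L_i=\conv(K_i\cup K)$. Both $V_1(L_i)-V_1(K)$ and $V_1(L_i)-V_1(K_i)$ tend to $0$. In particular, the numbers $V_1(L_i)$ are bounded by some $a>0$. The functions $s\mapsto\E(\gamma s-2a)_+$ and $s\mapsto\E(s-6a|g_n|)_+$ are positive and increasing on $(0,\infty)$. Hence (\ref{eq:rho1}), applied to $K\subseteq L_i$ and to $K_i\subseteq L_i$, gives $d_H(K_i,K)\to0$. Likewise, (\ref{eq:rho2}) gives
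$$\limsup\nolimits_iV_1(Q_nK_i)\leq\lim\nolimits_iV_1(Q_nL_i)=V_1(Q_nK),$$
and the right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

\section{Valuations in Infinite Dimensions}

\subsection{Series of Intrinsic Volumes}

The fast decay of the intrinsic volumes of a Gaussian continuous body is known, see \cite{vitale}. We need it uniformly along tightly convergent sequences.

\begin{lemma}
\label{le:series}
Suppose that $|c_k|\leq R^kk!$ for $k\geq1$. Then the series (\ref{eq:main}) converges absolutely on $\GC$ and defines a rigid motion invariant valuation $\oZ$. If $K_i$ converges tightly to $K$, then $\oZ(K_i)\to\oZ(K)$.
\end{lemma}
\begin{proof}
Let $L$ be a convex body with $V_1(L)\leq a$ and $V_1(Q_nL)\leq\e$. Since $L\subseteq P_nL+Q_nL$ and $V_j(P_nL)=0$ for $j>n$, formulas (\ref{eq:projection}), (\ref{eq:product}) and (\ref{eq:chevet}) give
\begin{align}
k!\,V_k(L)&\leq\sum_{j=0}^{\min\{k,n\}}\binom kj a^j\e^{k-j},\label{eq:majorant}\\
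0\leq V_k(L)-V_k(P_nL)&\leq\frac{(a+\e)^k-a^k}{k!}.\label{eq:error}
\end{align}
For fixed $n,a$ and $\e>0$, the right-hand side of (\ref{eq:majorant}) is $O(k^n\e^k)$. For $L\in\GC$ we can choose $n$ such that $\e=1/(2R)$ is admissible. This proves absolute convergence. The valuation property and the invariance are inherited from the terms of the series.

Let $K_i$ converge tightly to $K$. For every $\e>0$ there is $n$ such that $V_1(Q_nK)\leq\e$ and $V_1(Q_nK_i)\leq\e$ for all large $i$. As $P_nK_i\to P_nK$ in $H_n$, the numbers $V_1(K_i)$ are bounded. Since $\e$ is arbitrary, (\ref{eq:error}) shows that $V_k(K_i)\to V_k(K)$ for each $k$. For $\e=1/(2R)$, inequality (\ref{eq:majorant}) provides a summable majorant of $|c_k|V_k(K_i)$ for all large $i$. Dominated convergence completes the proof.
\end{proof}

\subsection{Further Valuations}
\label{subse:further}

\begin{lemma}
\label{le:dimension}
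The function that equals $0$ on finite-dimensional convex bodies and $1$ on all others is an increasing, rigid motion invariant valuation on $\K(H)$.
\end{lemma}
\begin{proof}
We only have to show that $K\cap L$ is infinite-dimensional if $K$ and $L$ are infinite-dimensional and $K\cup L$ is convex. Otherwise there are $x\in K\setminus L$ and $y\in L\setminus K$, as well as a point $z\in K$ outside the affine hull of $(K\cap L)\cup\{x,y\}$. The path $[x,z]\cup[z,y]$ joins $K$ to $L$ inside $K\cup L$ without meeting $K\cap L$, which is impossible.
\end{proof}

By Lemma~\ref{le:small}, every polynomial in $V_1$ is close to a valuation on bodies of small diameter and bounded $V_1$. This is the reason for the failure of the homogeneous decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:no_decomposition}]
Let $B_X$ be the closed unit ball of $X$. By Dvoretzky's theorem \cite{dvoretzky}, for every $n$ there is a linear map $S:\R^n\to X^*$ with $\frac23|u|\leq\|Su\|\leq|u|$. Define $q:X\to\R^n$ by $q(x)\cdot u=(Su)(x)$. The convex set $qB_X$ has support function $\|Su\|$. Hence it lies in $B^n$ and contains the interior of $\frac23B^n$. So there is a finite set $F\subset B_X$ with
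\begin{equation}
\label{eq:quotient}
\tfrac12B^n\subseteq q(\conv F)\subseteq qB_X\subseteq B^n.
\end{equation}

Let $\varphi_1,\varphi_2,\ldots$ be dense in $C[0,1]$ with the supremum norm $\|\cdot\|_\infty$. Extend each $\varphi_j$ continuously to $[0,\infty)$ by a constant. Choose a polynomial $\sum_kb_{jk}t^k$ that is within $2^{-j}$ of $\varphi_j$ on $[0,2j^2]$, and put $\oY_j=\sum_kb_{jk}\,k!\,V_k$. By Lemma~\ref{le:small}, there is $r_j>0$ such that
\begin{equation}
\label{eq:approx}
|\oY_j(L)-\varphi_j(V_1(L))|\leq2^{1-j}
\end{equation}
for every finite-dimensional Euclidean convex body $L$ with $\diam L\leq r_j$ and $V_1(L)\leq2j^2$. Since $V_1(B^n)\to\infty$, there is $n_j$ with $v_j:=V_1(B^{n_j})\geq4j^2/r_j$. Let $q_j$ and $F_j$ satisfy (\ref{eq:quotient}) for $n=n_j$, and set
$$K=\cconv\bigcup_{j\geq1}\tfrac1jF_j.$$
This is a convex body contained in $B_X$, and $\lambda_j:=1/V_1(q_jK)\leq2j/v_j$.

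By (\ref{eq:linear}), the map $\oZ_j(L)=\oY_j(\lambda_jq_jL)$ is a continuous, translation invariant valuation on $\K(X)$. If $L\subseteq jB_X$, then $\lambda_jq_jL\subseteq(2j^2/v_j)B^{n_j}$, so (\ref{eq:approx}) applies to this body. Therefore
\begin{align}
|\oZ_j(L)|&\leq\|\varphi_j\|_\infty+2^{1-j}&&\text{for }L\subseteq jB_X,\label{eq:zj1}\\
|\oZ_j(tK)-\varphi_j(t)|&\leq2^{1-j}&&\text{for }t\in[0,1].\label{eq:zj2}
\end{align}

Given $f_0=f$, we choose recursively indices $j_1<j_2<\cdots$ and functions $f_i\in C[0,1]$ with
$$\|\varphi_{j_i}-f_{i-1}\|_\infty\leq2^{-i},\qquad f_i(t)=f_{i-1}(t)-\oZ_{j_i}(tK).$$
By (\ref{eq:zj2}), we have $\|f_i\|_\infty\leq3\cdot2^{-i}$ for $i\geq1$, and hence $\sum_i\|\varphi_{j_i}\|_\infty<\infty$. By (\ref{eq:zj1}), the series $\oZ=\sum_i\oZ_{j_i}$ converges uniformly on bounded subsets of $\K(X)$. So $\oZ$ is a continuous, translation invariant valuation, and $\oZ(tK)=f(t)-\lim_if_i(t)=f(t)$.
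\end{proof}

\section{Classification of Valuations}
\label{se:classification}

\subsection{General Considerations}

We first show that $\sigma$-continuity controls approximation from outside even if the approximation is not monotone.

\begin{lemma}
\label{le:outer}
Let $M\in\K(H)$ and let $\oZ$ be a $\sigma$-continuous function on the convex bodies contained in $M$. If $K\subseteq K_i\subseteq M$ and $d_H(K_i,K)\to0$, then $\oZ(K_i)\to\oZ(K)$.
\end{lemma}
\begin{proof}
Put $M_m=\cconv\bigcup_{i\geq m}K_i$. Then $K\subseteq M_m\subseteq K+\e_mB$ with $\e_m\to0$. So $M_m\downarrow K$, and $\conv(K_i\cup M_m)\downarrow K_i$ for fixed $i$. Choose $m(i)>i$ such that $L_i=\conv(K_i\cup M_{m(i)})$ satisfies $|\oZ(L_i)-\oZ(K_i)|<1/i$. For $j\geq m(i)$ we have
$$K\subseteq L_j\subseteq M_j\subseteq M_{m(i)}\subseteq L_i.$$
Thus every subsequence of $(L_i)$ has a further subsequence that decreases to $K$. It follows that $\oZ(L_i)\to\oZ(K)$, which proves the claim.
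\end{proof}

\begin{lemma}
\label{le:perturb}
Let $\cS$ be one of $\GC$, $\GB$ and $\K(H)$, and let $\oZ$ be $\sigma$-continuous on $\cS$. Let $K,K_i,D_i\in\cS$ satisfy
$$K\subseteq K_i\subseteq K+D_i,\qquad0\in D_i,\qquad\diam D_i\to0.$$
Assume in addition that $V_1(D_i)\to0$ if $\cS=\GC$, and that $\sup_iV_1(D_i)<\infty$ if $\cS=\GB$. Then $\oZ(K_i)\to\oZ(K)$.
\end{lemma}
\begin{proof}
It suffices to show that every subsequence has a further subsequence for which the conclusion holds. We may therefore assume that $\sum_i\diam D_i<\infty$ and, if $\cS=\GC$, that $\sum_iV_1(D_i)<\infty$. We claim that $D=\cconv\bigcup_iD_i$ belongs to $\cS$. For $\K(H)$ and $\GB$ this is Lemma~\ref{le:union}. For $\GC$, note that $Q_nD_i\subseteq V_1(Q_nD_i)B$. The same lemma gives
$$V_1(Q_nD)\leq(1+\sqrt{2\pi})\sum\nolimits_iV_1(Q_nD_i),$$
and this tends to $0$ by dominated convergence. Now apply Lemma~\ref{le:outer} with $M=K+D$.
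\end{proof}

In finite dimensions, polynomiality turns continuity from outside into continuity.

\begin{lemma}
\label{le:automatic}
Every $\sigma$-continuous, translation invariant valuation $\oZ$ on $\K^n$ is continuous.
\end{lemma}
\begin{proof}
Let $C=[-1,1]^n$. Given $K\in\K^n$, take polytopes $L_m\downarrow K$. Then $L_m+sC\downarrow K+sC$ for $s\geq0$. By Theorem~\ref{thm:polynomial} and $\sigma$-continuity, there is a polynomial $p_K$ of degree at most $n$ with $\oZ(K+sC)=p_K(s)$ for all rational $s\geq0$.

Let $K_i\to K$ and choose positive rationals $\e_i\to0$ with $K\subseteq K_i+\e_iC$. For $r=0,\ldots,n$, Lemma~\ref{le:outer} gives
$$p_{K_i}(r+\e_i)=\oZ\big(K_i+(r+\e_i)C\big)\to\oZ(K+rC)=p_K(r).$$
By Lagrange interpolation, the coefficients of $p_{K_i}$ converge to those of $p_K$. In particular, $\oZ(K_i)=p_{K_i}(0)\to p_K(0)=\oZ(K)$.
\end{proof}

\subsection{Considerations on Rigid Motion Invariant Valuations}

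In this subsection, $\oZ$ is a $\sigma$-continuous and rigid motion invariant valuation on $\GC$. Finite-dimensional bodies cannot approximate an infinite-dimensional body from outside. We use the orthogonal sums in (\ref{eq:sandwich}) instead, and treat the second summand as a parameter.

For $k\geq0$ and $T\in\GC$ with $T\subset H_k^\perp$, where $H_0=\{0\}$, define
\begin{equation}
\label{eq:ck}
c_k(T)=\sum_{j=0}^k(-1)^{k-j}\binom kj\oZ(C_j+T),\qquad c_k=c_k(\{0\}).
\end{equation}

\begin{lemma}
\label{le:coefficients}
Let $n\geq1$ and let $T\in\GC$ with $T\subset H_n^\perp$. For every convex body $L\subset H_n$,
\begin{equation}
\label{eq:fibre}
\oZ(L+T)=\sum_{k=0}^nc_k(T)V_k(L).
\end{equation}
Moreover, for $0\leq k\leq n$ and $a>0$,
\begin{equation}
\label{eq:difference}
a^kc_k(T)=\sum_{j=0}^k(-1)^{k-j}\binom kj\oZ(aC_j+T).
\end{equation}
\end{lemma}
\begin{proof}
The sum $L+T$ is a Cartesian product. Hence $L\mapsto\oZ(L+T)$ is a $\sigma$-continuous valuation on $\K(H_n)$. It is invariant under translations, and also under rotations of $H_n$, because these extend to $H$ by the identity on $H_n^\perp$. By Lemma~\ref{le:automatic} and Theorem~\ref{thm:hadwiger}, it equals $\sum_{k\leq n}b_kV_k$ for some $b_k\in\R$. By (\ref{eq:cube}),
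$$\oZ(aC_j+T)=\sum_{k=0}^j\binom jka^kb_k\qquad(0\leq j\leq n).$$
Binomial inversion shows that $a^kb_k$ equals the right-hand side of (\ref{eq:difference}). The choice $a=1$ gives $b_k=c_k(T)$.
\end{proof}

Evaluating a valuation on boxes is a standard device (see \cite[Chapter 4]{klain_rota}, and \cite{ibanez} for its use with bounded valuations). Here it yields an estimate that does not depend on the dimension.

\begin{lemma}
\label{le:growth}
There are $\delta,R>0$ such that $|c_k(T)|\leq R^kk!$ for every $k\geq1$ and every $T\in\GC$ with $0\in T\subset H_k^\perp$ and $V_1(T)\leq\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:perturb} with $K=\{0\}$ and $K_i=D_i$, there is $\delta>0$ such that
$$|\oZ(D)-\oZ(\{0\})|\leq1$$
for all $D\in\GC$ with $0\in D$ and $V_1(D)\leq2\delta$. For $a=\delta/k$ and $0\leq j\leq k$, this applies to $D=aC_j+T$. Since $k\geq1$, the coefficients on the right-hand side of (\ref{eq:difference}) sum to zero. Therefore
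$$|c_k(T)|\leq\frac{2^k}{a^k}=\Big(\frac{2k}{\delta}\Big)^k\leq\Big(\frac{2\mathrm e}{\delta}\Big)^kk!.\qedhere$$
\end{proof}

\subsection{Proof of the Theorem}

Assume (iii). By Lemma~\ref{le:series}, the series converges absolutely, and $\oZ$ is a rigid motion invariant valuation that is continuous under tight convergence. Lemma~\ref{le:rho} then gives (ii).

Assume (ii) and let $K_i\downarrow K$ in $\GC$. The convergence is tight. Lemma~\ref{le:series}, applied to $V_1$, shows that $\rho(K_i,K)=V_1(K_i)-V_1(K)\to0$. Hence $\oZ(K_i)\to\oZ(K)$, and (i) follows.

Finally, assume (i) and define $c_k$ by (\ref{eq:ck}). Lemma~\ref{le:growth} gives $|c_k|\leq R^kk!$ for $k\geq1$. Let $K\in\GC$. By translation invariance we may assume that $0\in K$. Since $V_1(Q_n(K-K))\to0$, we can apply Lemma~\ref{le:perturb} to (\ref{eq:sandwich}). Together with (\ref{eq:fibre}), this gives
\begin{equation}
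\label{eq:limit}
\oZ(K)=\lim_{n\to\infty}\oZ(P_nK+Q_nK)=\lim_{n\to\infty}\sum_{k=0}^nc_k(Q_nK)\,V_k(P_nK).
\end{equation}
For fixed $j$, Lemma~\ref{le:perturb} also shows that $\oZ(C_j+Q_nK)\to\oZ(C_j)$. Hence $c_k(Q_nK)\to c_k$ for fixed $k$, by (\ref{eq:ck}). Furthermore, $V_k(P_nK)\to V_k(K)$ by Lemma~\ref{le:exhaust}. As soon as $V_1(Q_nK)\leq\delta$, Lemma~\ref{le:growth} bounds the absolute value of the term with index $k\geq1$ in (\ref{eq:limit}) by $R^kk!\,V_k(K)$. These bounds are summable by Lemma~\ref{le:series}. Dominated convergence yields (\ref{eq:main}), which proves (iii).

By (\ref{eq:cube}), the values $\oZ(C_0),\oZ(C_1),\ldots$ determine the coefficients recursively, so they are unique.
\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:domain}}

(a) We first find $x\in M$ and $t_0>0$ such that
\begin{equation}
\label{eq:local}
V_1\big(M\cap(x+rB)\big)\geq t_0\qquad\text{for all }r>0.
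\end{equation}
Suppose that there are no such $x$ and $t_0$, and let $t>0$. By compactness, $M$ is the union of convex bodies $M_1,\ldots,M_N$ with $V_1(M_i)<t$. Lemma~\ref{le:union}, applied to the bodies $Q_nM_i$, gives
$$V_1(Q_nM)\leq t+\sqrt{2\pi}\,N\max_{y\in M}|Q_ny|.$$
Hence $\limsup_nV_1(Q_nM)\leq t$ for every $t>0$. This contradicts $M\notin\GC$.

Let $0<t<\min\{t_0,1/R\}$. By (\ref{eq:local}) there are polytopes $L_i$ with $x\in L_i\subseteq M\cap(x+\frac1iB)$ and $V_1(L_i)\geq t$. After shrinking them towards $x$, we may assume that $V_1(L_i)=t$. Lemma~\ref{le:small} gives $V_k(L_i)\to t^k/k!$, and (\ref{eq:chevet}) gives $|c_k|V_k(L_i)\leq(Rt)^k$ for $k\geq1$. Therefore $\oZ(L_i)\to f_{\oZ}(t)$.

If a $\sigma$-continuous function as in the statement existed, then Lemma~\ref{le:outer} would give $\oZ(L_i)\to\oZ(\{x\})=c_0$. So $f_{\oZ}$ would be constant on an interval, and $c_k=0$ for all $k\geq1$. This contradicts the assumption that $\oZ$ is not constant.

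\medskip
(b) Let $\oZ$ be such a valuation on $\cS$, where $\cS=\GB$ or $\cS=\K(H)$. Its restriction to $\GC$ has the form (\ref{eq:main}). Part (a), applied to the body in (\ref{eq:example}), shows that
\begin{equation}
\label{eq:constant}
\oZ\text{ is constant on }\GC.
\end{equation}
This conclusion is valid in every separable, infinite-dimensional Hilbert space.

Next we prove that
\begin{equation}
\label{eq:drop}
\oZ(L+T)=\oZ(T)
\end{equation}
for every convex body $L\subset H_n$ and every $T\in\cS$ with $T\subset H_n^\perp$. The numbers $\beta_i=\max_{y\in T}|\langle y,e_i\rangle|$ tend to $0$. So there is an infinite set $I$ of indices greater than $n$ with $\sum_{i\in I}\beta_i<\infty$. Let $E_m$ be the closed span of $\{e_i:i\in I,\ i\geq m\}$, and put
$$A_m=T|E_m,\qquad T_m=T|E_m^\perp,\qquad D_m=\sum_{i\in I,\;i\geq m}[-\beta_ie_i,\beta_ie_i].$$
Then $T_m\in\cS$, $A_m\subseteq D_m\in\GC$, $V_1(D_m)\to0$ and
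$$T\subseteq A_m+T_m\subseteq T+2D_m.$$
The body $T_m$ is orthogonal to the infinite-dimensional space $H_n\oplus E_m$. Hence $A\mapsto\oZ(A+T_m)$ is a $\sigma$-continuous and rigid motion invariant valuation on the corresponding class of convex bodies in that space. By (\ref{eq:constant}), applied to this valuation,
$$\oZ(L+A_m+T_m)=\oZ(A_m+T_m).$$
Letting $m\to\infty$ and using Lemma~\ref{le:perturb} on both sides, we obtain (\ref{eq:drop}).

Now let $K\in\cS$, where we may assume that $0\in K$. The bodies $Q_n(K-K)$ and $Q_nK$ contain the origin, their diameters tend to $0$, and their first intrinsic volumes are at most $2V_1(K)$. By (\ref{eq:sandwich}), (\ref{eq:drop}) and two applications of Lemma~\ref{le:perturb},
$$\oZ(K)=\lim_{n\to\infty}\oZ(P_nK+Q_nK)=\lim_{n\to\infty}\oZ(Q_nK)=\oZ(\{0\}).$$
Thus $\oZ$ is constant.
\hfill\qedsymbol

\end{document}
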